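\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,inner=3cm,outer=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\li}{li}

\title[Equality of orders modulo a prime]{A short proof of J\"arviniemi's theorem on equality of orders modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the generalized Riemann hypothesis, J\"arviniemi characterized the rationals $a_1, \ldots, a_k$ whose orders modulo $p$ coincide for infinitely many primes $p$, and showed that these primes then have a positive density. We give a short, self-contained proof. One quadratic character controls the even parts of the orders. Sifting out the odd primes up to $y$ leaves a set of primes of lower density $\gg (\log y)^{-2}$, and Hooley's argument shows that the exceptions have upper density $O(y^{-1/2})$.
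\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to A. Schinzel and J. W\'ojcik \cite{SW}:

Given $a_1, \ldots, a_k \in \mathbb{Q} \setminus \{-1, 0, 1\}$, does $\ord_p(a_1) = \ldots = \ord_p(a_k)$ hold for infinitely many primes $p$?

Write $M$ for the set of primes with this property. Schinzel and W\'ojcik showed unconditionally that $M$ is infinite when $k = 2$. For more numbers, W\'ojcik \cite{Wojcik} gave a sufficient condition under Schinzel's Hypothesis H.

Most other work follows Hooley's treatment \cite{Hooley} of Artin's primitive root conjecture and assumes the Riemann hypothesis for Dedekind zeta functions (GRH).\footnote{Proofs of this hypothesis were announced in 2026; see \cite{Liu} and the references there. We do not rely on them, and keep the hypothesis as it stands in \cite{J}.} Under this hypothesis Matthews \cite{Matthews} counted the primes modulo which every $a_i$ is a primitive root, and Pappalardi and Susa \cite{PS} proved that $M$ has a density. The latter authors also found a parity obstruction to $M$ being infinite. J\"arviniemi \cite[Theorem 1.1]{J} settled the question by showing that there is no other obstruction.

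\begin{theorem}[J\"arviniemi]
\label{thm:equal}
Assume GRH, and let $a_1, \ldots, a_k \in \mathbb{Q} \setminus \{-1, 0, 1\}$. Consider the conditions
\begin{enumerate}
\item $\prod a_i^{e_i} = -1$ for some integers $e_i$;
\item $\prod a_i^{f_i} = 1$ for some integers $f_i$ with $\sum f_i$ odd.
\end{enumerate}
If both hold, then $M$ is finite. Otherwise $M$ has a natural density, and this density is positive.
\end{theorem}

The first assertion is the obstruction of \cite{PS}, and we recall its proof. Suppose that both conditions hold and that all $a_i$ have order $d$ modulo an odd prime $p$. Raising (1) to the power $d$ shows that $d$ is even. Hence $a_i^{d/2} \equiv -1$ for every $i$, and raising (2) to the power $d/2$ gives the contradiction $-1 \equiv 1 \pmod p$.

For the second assertion, J\"arviniemi develops a theory of degrees, linear disjointness and abelian subfields of Kummer extensions, and extends Lenstra's density theorem \cite{Lenstra} to several groups. A product formula then reduces positivity to the existence of certain automorphisms. These are built in three cases at the prime $2$, extended to the prime $3$, and then extended to the remaining primes. J\"arviniemi and Perucca \cite{JP} later gave a streamlined and more general proof of the density theorem, again based on linear disjointness and a product formula.

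Our purpose is to prove Theorem \ref{thm:equal} without this machinery. We fix an integer $n$ and look for primes $p = 1 + nt$ such that $a \mapsto a^t \bmod p$ is a prescribed quadratic character and $t$ has no odd prime factor up to $y$. These primes become rare as $y$ grows, but much more slowly than the primes modulo which some $a_i$ has a large index. Comparing the two rates proves the theorem.

The ingredients have the following sources. Section \ref{sec:hooley} is Hooley's argument, included in full. Section \ref{sec:kummer} is a variant of the Kummer--Mills theorem on prescribed power residues \cite{Mills}, and rests on a classical fact about radicals in cyclotomic fields (compare \cite{Schinzel}). Keeping small primes out of $(p-1)/n$ is a familiar device from \cite{GM, HB} and from the work under Hypothesis H; it also underlies \cite[Section 5.2]{J}. The existence of the density is obtained by the usual approximation, as in \cite[Section 6]{J}. The simplifications we contribute are the use of one character in place of the constructions of \cite[Section 5]{J}, and the comparison of rates in place of the density theorem and its product formula.

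Throughout, $p$ and $\ell$ are primes, $\zeta_d$ is a primitive $d$th root of unity, and $Q$ is the product of the primes occurring in the factorizations of the $a_i$. We disregard the primes $p \mid 2Q$ and put $\ind_p(a) = (p-1)/\ord_p(a)$. Densities are natural densities within the set of primes. Implied constants depend at most on $a_1, \ldots, a_k$.

\section{Hooley's work}
\label{sec:hooley}

Let $a$ be one of the $a_i$. An integer $d \ge 1$ divides $\ind_p(a)$ exactly when $p \equiv 1 \pmod d$ and $a$ is a $d$th power modulo $p$. Thus, for $p \nmid d$,
\begin{equation}
\label{eq:split}
d \mid \ind_p(a) \iff p \text{ splits completely in } \mathbb{Q}(\zeta_d, a^{1/d}).
\end{equation}

We quote three standard estimates. The first is our only use of GRH.
\begin{itemize}
\item Let $F/\mathbb{Q}$ be Galois of degree $D$, and let $R$ be the product of the primes ramified in $F$. Under GRH, the number of $p \le x$ splitting completely in $F$ is $\li(x)/D + O(\sqrt{x} \log(DRx))$ for $x \ge 2$, with an absolute constant (\cite{LO}; see \cite[Th\'eor\`eme 4 and Proposition 6]{Serre}).
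\item (Brun--Titchmarsh \cite{MV}.) For $x > \ell$, at most $2x/((\ell - 1)\log(x/\ell))$ primes $p \le x$ satisfy $p \equiv 1 \pmod{\ell}$.
\item (Mertens.) The difference $\sum_{\ell \le x} 1/\ell - \log\log x$ converges as $x \to \infty$.
\end{itemize}

For a positive integer $y$, let $E_y$ be the set of primes $p$ such that $\ind_p(a_i) \nmid y!$ for some $i$.

\begin{lemma}
\label{lem:tail}
Under GRH, the upper density of $E_y$ is $O(y^{-1/2})$.
\end{lemma}

\begin{proof}
It suffices to treat a single $a = a_i$. Since $a \ne \pm 1$, we may take $y$ so large that $a$ is not an $\ell$th power in $\mathbb{Q}$ for any $\ell > y$. Let $q(\ell)$ be the least power of $\ell$ that does not divide $y!$. If $\ind_p(a) \nmid y!$, then $q(\ell) \mid \ind_p(a)$ for some $\ell$. We count such $p \le x$ according to the size of $\ell$, with $y$ fixed and $x \to \infty$.

For $\ell \le y$ we have $q(\ell) \ge \max(y, \ell^2)$ and $p \equiv 1 \pmod{q(\ell)}$. The primes in these finitely many progressions have density at most
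$$\sum_{\ell \le y} \frac{1}{\varphi(q(\ell))} \le \sum_{\ell \le \sqrt{y}} \frac{2}{y} + \sum_{\ell > \sqrt{y}} \frac{2}{\ell^2} \ll y^{-1/2}.$$

For $y < \ell \le \sqrt{x}/\log^3 x$ the polynomial $X^{\ell} - a$ is irreducible. So the field $\mathbb{Q}(\zeta_{\ell}, a^{1/\ell})$ has degree $\ell(\ell - 1)$, and it is unramified outside $\ell Q$. By \eqref{eq:split} and GRH, this range contributes at most
$$\sum_{y < \ell \le \sqrt{x}/\log^3 x} \left( \frac{\li(x)}{\ell(\ell - 1)} + O(\sqrt{x} \log x) \right) \le \frac{\li(x)}{y} + O\left(\frac{x}{\log^2 x}\right).$$

For $\sqrt{x}/\log^3 x < \ell \le \sqrt{x} \log x$, each $\ell$ contributes $O(x/(\ell \log x))$ primes by Brun--Titchmarsh. By Mertens, $\sum 1/\ell = o(1)$ over this range, so the total is $o(x/\log x)$.

For $\ell > \sqrt{x} \log x$, the prime $p$ divides the numerator of $a^j - 1$ for some $1 \le j \le \sqrt{x}/\log x$. This numerator is nonzero and has $O(j)$ prime factors, so the total is $O(x/\log^2 x)$.
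\end{proof}

\section{Kummer-type extensions}
\label{sec:kummer}

Let $\Gamma = \langle -1, a_1, \ldots, a_k \rangle$, and let $\Gamma'$ be the group of all $r \in \mathbb{Q}^{\times}$ such that $r^j \in \Gamma$ for some $j \ge 1$. Elements of $\Gamma'$ involve only primes dividing $Q$. Hence $\Gamma'/\Gamma$ is a finitely generated abelian torsion group, and so it is finite. Let $m$ be its order, and fix
$$n = 4mQ.$$

\begin{lemma}
\label{lem:radical}
Let $P$ be an odd positive integer. If $a \in \Gamma$ is an $n$th power in $\mathbb{Q}(\zeta_{nP})$, then $a$ is an $n$th power in $\mathbb{Q}(\zeta_n)$ and a square in $\Gamma$.
\end{lemma}

\begin{proof}
Write $a = \beta^n$ with $\beta \in \mathbb{Q}(\zeta_{nP})$, and put $r = \beta \bar{\beta} = |a|^{2/n}$. Every automorphism $\sigma$ of $\mathbb{Q}(\zeta_{nP})$ commutes with complex conjugation and satisfies $\sigma(\beta)^n = a$, so $\sigma(r) = |\sigma(\beta)|^2 = r$. Thus $r$ is rational, and $r \in \Gamma'$ because $r^n = a^2$.

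As $\sqrt{\ell} \in \mathbb{Q}(\zeta_{4\ell})$ for each $\ell \mid Q$, we get $\sqrt{r} \in \mathbb{Q}(\zeta_n)$. Now $\omega = \beta/\sqrt{r}$ satisfies $\omega^n = a/|a| = \pm 1$, so it is a root of unity in $\mathbb{Q}(\zeta_{nP})$. Since $nP$ is even, $\omega^{nP} = 1$. Since $P$ is odd, this forces $a > 0$. Therefore $a = (\sqrt{r})^n = (r^{mQ})^2$, and $r^m \in \Gamma$.
\end{proof}

\begin{proposition}
\label{prop:character}
Let $\chi \colon \Gamma \to \{\pm 1\}$ be a homomorphism, $P$ an odd positive integer, and $c$ an integer with $\gcd(1 + nc, P) = 1$. The primes $p = 1 + nt$ with $t \equiv c \pmod{P}$ and
\begin{equation}
\label{eq:character}
a^t \equiv \chi(a) \pmod{p} \quad \text{for all } a \in \Gamma
\end{equation}
have lower density at least $1/(n^{k+2}P)$.
\end{proposition}

\begin{proof}
The field $L = \mathbb{Q}(\zeta_{nP}, \Gamma^{1/n})$ is Galois over $\mathbb{Q}$. Its degree is at most $n^{k+2}P$, as $\Gamma$ has $k+1$ generators. Each $\sigma \in \Gal(L/\mathbb{Q}(\zeta_n))$ defines a homomorphism
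$$\kappa_{\sigma} \colon \Gamma \to \langle \zeta_n \rangle, \qquad \kappa_{\sigma}(a) = \sigma(a^{1/n})/a^{1/n},$$
which does not depend on the choice of the roots, and $\kappa_{\sigma\tau} = \kappa_{\sigma}\kappa_{\tau}$. Let $H$ consist of the elements of $\Gamma$ that are $n$th powers in $\mathbb{Q}(\zeta_{nP})$. Kummer duality \cite[Chapter VI, \S 8]{Lang} says that every homomorphism $\Gamma \to \langle \zeta_n \rangle$ trivial on $H$ equals $\kappa_{\tau}$ for some $\tau \in \Gal(L/\mathbb{Q}(\zeta_{nP}))$.

Take any automorphism $\sigma$ of $L$ with $\sigma(\zeta_{nP}) = \zeta_{nP}^{1+nc}$; it fixes $\zeta_n$. The two conclusions of Lemma \ref{lem:radical} show that $\kappa_{\sigma}$ and $\chi$ are both trivial on $H$. Hence $\chi\kappa_{\sigma}^{-1} = \kappa_{\tau}$ for some $\tau$ fixing $\zeta_{nP}$. After replacing $\sigma$ by $\sigma\tau$, we have $\kappa_{\sigma} = \chi$.

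By the Chebotarev density theorem, the primes $p \nmid nP$ for which $\sigma$ is the Frobenius element of some $\mathfrak{p} \mid p$ have density at least $1/[L : \mathbb{Q}]$. They satisfy $p \equiv 1 + nc \pmod{nP}$, so $p = 1 + nt$ with $t \equiv c \pmod P$. Moreover
$$a^t = (a^{1/n})^{p-1} \equiv \kappa_{\sigma}(a) = \chi(a) \pmod{\mathfrak{p}}$$
for $a \in \Gamma$. Both ends are rational, so the congruence holds modulo $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:equal}: equality of orders}

Assume that at least one of the conditions (1) and (2) fails.

\subsection{Controlling the even parts of the orders}

We choose $\chi \colon \Gamma \to \{\pm 1\}$ and $h \in \{n, n/2\}$ so that every prime $p = 1 + nt$ satisfying \eqref{eq:character} has, for all $i$,
\begin{equation}
\label{eq:index}
\ind_p(a_i) = h u_i \quad \text{with } u_i \text{ an odd divisor of } t.
\end{equation}

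If (1) fails, then $\Gamma = \{\pm 1\} \times \langle a_1, \ldots, a_k \rangle$, and we let $\chi$ be the first projection. Then \eqref{eq:character} says that $t$ is odd and $a_i^t \equiv 1 \pmod p$. This gives \eqref{eq:index} with $h = n$.

If (1) holds, then the $a_i$ generate $\Gamma$. As (2) fails, $\chi(\prod a_i^{f_i}) = (-1)^{\sum f_i}$ is well defined. Now \eqref{eq:character} says that $a_i^t \equiv -1 \pmod p$, so $\ord_p(a_i)$ divides $2t$ with odd quotient. This gives \eqref{eq:index} with $h = n/2$.

\subsection{Positivity of the density}

Let $P$ be the product of the odd primes up to $y$. Let $S_y$ be the set of primes $p = 1 + nt$ that satisfy \eqref{eq:character} and have $\gcd(t, P) = 1$. By the Chinese remainder theorem, at least $\prod_{\ell \mid P} (\ell - 2)$ classes $c$ modulo $P$ have $c(1 + nc)$ coprime to $P$. We apply Proposition \ref{prop:character} to each of them. The resulting sets are disjoint, so $S_y$ has lower density at least
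$$\frac{1}{n^{k+2}} \prod_{3 \le \ell \le y} \left(1 - \frac{2}{\ell}\right) \gg \frac{1}{(\log y)^2}.$$
Here we used Mertens' estimate and the fact that $n$ does not depend on $y$.

By Lemma \ref{lem:tail}, we can therefore fix $y$ so that $S_y \setminus E_y$ has positive lower density. For $p$ in this set, each $u_i$ in \eqref{eq:index} divides $y!$ and is coprime to $2P$, so $u_i = 1$. Thus every $a_i$ has order $(p-1)/h$, and $M$ has positive lower density.

\subsection{Existence of the density}

For any $y$, let $M_y$ be the set of primes $p$ for which $\gcd(\ind_p(a_i), y!)$ is the same for all $i$. By \eqref{eq:split}, apart from finitely many $p$, membership in $M_y$ depends only on the splitting of $p$ in finitely many Galois number fields. So $M_y$ has a density by the Chebotarev density theorem. We also have
$$M_y \setminus E_y \subset M \subset M_y.$$
By Lemma \ref{lem:tail}, the upper and lower densities of $M$ differ by $O(y^{-1/2})$. Letting $y \to \infty$ completes the proof of Theorem \ref{thm:equal}. \qed

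\section{Discussion}

The proof never asks how the sets $S_y$ and $E_y$ are correlated. This is why it needs no independence between the Kummer fields attached to different primes $\ell$. It also needs no multiplicative basis for the $a_i$, since the trivial upper bound on $[L : \mathbb{Q}]$ suffices in Proposition \ref{prop:character}.

The generalization of Lenstra's theorem in \cite[Theorems 4.1 and 4.2]{J} was not used, but it too follows quickly from Lemma \ref{lem:tail}, much as in \cite{JP}. It concerns the set $N$ of primes with a prescribed Artin symbol in a Galois number field $F$, modulo which given infinite, finitely generated groups $W_1, \ldots, W_k \subset \mathbb{Q}^{\times}$ have indices dividing given positive integers. Define $N_y$ by imposing the divisibilities only on the $\ell$-parts with $\ell \le y$. This is a Frobenius condition in the compositum $F_y$ of $F$ and finitely many fields $\mathbb{Q}(\zeta_q, W_i^{1/q})$, with $q$ a power of a prime $\ell \le y$. So $N_y$ has a density $d_y$. Choosing $a_i \in W_i \setminus \{\pm 1\}$, we get $N_y \setminus E_y \subset N \subset N_y$, and under GRH the set $N$ has density $\lim d_y$.

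For large $y$, each $\ell > y$ is unramified in $F_y$ and prime to its degree. Adjoining $\zeta_{\ell}$ and $a_i^{1/\ell}$ to $F_y$ then multiplies the degree by $\ell(\ell-1)$, so a proportion $1/(\ell(\ell - 1))$ of the primes in $N_y$ have $\ell \mid \ind_p(a_i)$. Summing over $i$ and $y < \ell \le z$ gives $d_z \ge (1 - k/y)d_y$ for all $z > y$. Hence the limit is positive whenever all $d_y$ are.

\end{document}
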